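# The rotational viscosity of Brownian dipoles in strong fields and flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a single formula for the rotational viscosity of a dilute suspension of rigid Brownian dipoles in a constant field. It holds, with a proved error bound, whenever the field or the vorticity is large, whatever their ratio and the angle between them. At the threshold between locking and tumbling the viscosity falls short of saturation by an amount of order $p^{-2/3}\ln p$, where $p$ is the Péclet number, and this shows that the uniform error bound is optimal. As a consequence, in a slightly oblique field the viscosity of rigid spheres can decrease with the field and increase with the vorticity.

## 1. Introduction

A magnetic particle in a sheared liquid is turned by the vorticity and held back by the applied field. The resulting dissipation is measured by the rotational viscosity. Rubí and Vilar [1] expressed this coefficient through the mean angular velocity of the particle and, for a constant field, evaluated it in the noiseless, high-field and low-field limits. In all three the viscosity is monotonic in the field. The constant-field anomaly that they describe involves a magnetic moment able to move inside the particle.

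Other treatments of the rigid dipole are also partial. The noiseless problem was solved for any field direction by Hall and Busenberg [2]. With noise there are low-shear results and the effective-field closure [3], as well as expansions and numerical solutions of the Fokker–Planck equation, both in shear [4] and for the equivalent problem of a rotating field [5]. When the field is perpendicular to the vorticity and too weak to lock the particle, the orbits are closed and even weak noise matters. Hinch and Leal [6] found that limit by averaging over the orbits, and weak-noise methods have also been applied to other shapes [7]. These asymptotic results are not uniform near the locking threshold. A viscosity that is not monotonic in the shear rate has been found numerically for strongly nonspherical particles [8].

Here we treat all the strongly driven regimes together. We derive an explicit viscosity with a uniform error bound, determine the law that holds at the threshold, and use it to show that monotonicity can fail for rigid spheres. To our knowledge these three results are new. They rely on several known ideas: the Möbius structure of the dipole dynamics [9], the Lorentz transformation that makes two fields parallel [10], orbit averaging [6], Bernstein's method for gradient bounds, and a cancellation used by Frouvelle and Liu [11].

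Section 2 constructs the formula and states its accuracy, and section 3 works out some limits. The proof is given in section 4 away from the threshold and in section 5 near it. Section 6 deals with the anomalous behavior, and the last section discusses the scope of the results.

## 2. From the orientation of a dipole to the viscosity

We use the model of [1]. A sphere with moment $m_0\hat R$ and rotational friction coefficient $\xi_r$, in a field $\mathbf H$ and a flow of vorticity $2\boldsymbol\omega_0$, obeys

$$\frac{d\hat R}{dt}=\boldsymbol\Omega\times\hat R,\qquad \boldsymbol\Omega=\boldsymbol\omega_0+\frac1{\xi_r}\hat R\times(m_0\mathbf H+\mathbf F_B),\tag{1}$$

where $\mathbf F_B$ is Stratonovich white noise of intensity $2\xi_rk_BT$. Let $\mathbf h=m_0\mathbf H/k_BT$ and $\mathbf p=\xi_r\boldsymbol\omega_0/k_BT$ have moduli $h,p>0$ and form an angle $\beta\in(0,\pi)$. We take the $y$ axis along $\mathbf p\times\mathbf h$ and set

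$$S^2=h^2+p^2,\qquad G=hp\sin\beta,\qquad Z=h^2-p^2+2ihp\cos\beta .$$

On the unit sphere consider the vector fields

$$X_{\mathbf b,\mathbf c}(\mathbf r)=\mathbf b-(\mathbf b\cdot\mathbf r)\mathbf r+\mathbf c\times\mathbf r .\tag{2}$$

The symmetric part of $\nabla X_{\mathbf b,\mathbf c}$ is $-\mathbf b\cdot\mathbf r$ times the identity. The stationary density of $\hat R$ is the unique normalized solution of

$$\Delta\rho-\operatorname{div}(\rho X_{\mathbf h,\mathbf p})=0,\tag{3}$$

and it is smooth and positive. The random torque has zero mean, so the relation of [1] gives, for number density $n$,

$$\eta\equiv\frac{4\eta_r}{n\xi_r}=1-\frac{\langle\boldsymbol\Omega\rangle\cdot\boldsymbol\omega_0}{\omega_0^2}=\frac{G}{p^2}\langle R_y\rangle .\tag{4}$$

For $0\le V<1$ we pass to a new unit vector $\mathbf r=(x,y,z)$ through

$$\hat R=\frac1a\Big(\frac x\gamma,\;y+V,\;\frac z\gamma\Big),\qquad a=1+Vy,\qquad\gamma=(1-V^2)^{-1/2}.\tag{5}$$

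Since $|d\hat R|=|d\mathbf r|/\gamma a$, the Laplacian becomes $\gamma^2a^2\Delta$. The drift $X_{\mathbf h,\mathbf p}$ describes the motion of $\mathbf s/s_0$ under the linear system $\dot s_0=\mathbf h\cdot\mathbf s$, $\dot{\mathbf s}=s_0\mathbf h+\mathbf p\times\mathbf s$, and (5) is the boost $s_0=\gamma(s_0'+Vs_y')$, $s_y=\gamma(s_y'+Vs_0')$. Substituting and dividing by $\gamma^2$, we find that the density $f$ of $\mathbf r$ solves

$$\mathcal Mf\equiv\Delta(a^2f)-\operatorname{div}(fY)=0,\qquad Y=X_{\mathbf b,\mathbf c},\tag{6}$$

$$\mathbf b=(\mathbf h-V\mathbf e_y\times\mathbf p)/\gamma,\qquad \mathbf c=(\mathbf p+V\mathbf e_y\times\mathbf h)/\gamma .\tag{7}$$

Both vectors are perpendicular to $\mathbf e_y$, and

$$\gamma^2\,\mathbf c\times\mathbf b=[G(1+V^2)-VS^2]\,\mathbf e_y,\qquad b^2-c^2+2i\,\mathbf b\cdot\mathbf c=Z/\gamma^4 .\tag{8}$$

The quantity to be averaged is

$$R_y=V+\frac{y}{\gamma^2a}=1-(1-V)\frac{1-y}{a}.\tag{9}$$

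Put $\mu=|Z|^{1/2}=(S^4-4G^2)^{1/4}$ and $\lambda=\operatorname{Re}\sqrt Z\ge0$. The locking threshold is $\mu=0$, that is, $h=p$ and $\beta=\pi/2$. Elsewhere we choose

$$V=\frac{2G}{S^2+\mu^2},\qquad\gamma^2=\frac{S^2+\mu^2}{2\mu^2},\qquad\kappa=\frac{\lambda}{\gamma^2}.\tag{10}$$

By (8), $\mathbf b$ and $\mathbf c$ are then parallel. With the $z$ axis along them and $\varphi$ the azimuth about it, we have $Y=\kappa\nabla z+\nu\,\partial_\varphi$, where $N\equiv(\kappa^2+\nu^2)^{1/2}=\mu/\gamma^2$.

So far everything is exact. If $a^2$ is replaced by its average $A$ over $\varphi$, the solution of (6) becomes $f_0=F(z)/2\pi$ with $(AF)'=\kappa F$. Explicitly,

$$A=1+\tfrac12V^2(1-z^2),\qquad F=\frac{\kappa\,e^{\kappa\Phi(z)}}{2A\sinh[\kappa\Phi(1)]},\tag{11}$$

$$\Phi(z)=\int_0^z\frac{dz'}{A}=\frac{2}{V\sqrt{2+V^2}}\operatorname{artanh}\frac{Vz}{\sqrt{2+V^2}},$$

with $\kappa=0$ understood as a limit. The mean of $1/a$ under $f_0$ is

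$$I=\int_{-1}^1\frac{F(z)\,dz}{\sqrt{1-V^2+V^2z^2}},\qquad 1\le I\le\gamma,\tag{12}$$

so that

$$\langle R_y\rangle_0=\frac{1-I/\gamma^2}{V}\ge\frac V2 .\tag{13}$$

Inserting this average in (4), we arrive at

$$\boxed{\ \bar\eta=\frac{h^2+p^2+\mu^2(1-2I)}{2p^2}\ }\tag{14}$$

At $\mu=0$ we use the limiting values $\bar\eta=1$ and $\kappa=0$.

Our main result is the following. *There are absolute constants $C$ and $S_0$ such that, for all $h,p,\beta$ with $S\ge S_0$,*

$$\left|\frac{\eta}{\bar\eta}-1\right|\le C\,\frac{\ln(2S/\mu_*)}{(1+\kappa)\,\mu_*},\qquad\mu_*=\max(\mu,S^{2/3}).\tag{15}$$

*In particular the relative error is always $O(S^{-2/3}\ln S)$, and this order is attained.*

## 3. Some representative limits

Let $S\to\infty$ with $\alpha=h/p$ and $\beta$ fixed. Suppose first that $\lambda>0$, so that the noiseless particle has an attracting orientation. Then $\kappa$ and $\mu$ are proportional to $S$, and $F$ concentrates at $z=1$, where $\Phi'=1$. Expanding (12) there gives $I=1+V^2/\kappa+O(\kappa^{-2})$. From (10), (14) and (15),

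$$\eta=\frac{S^2-\mu^2}{2p^2}\Big(1-\frac1\lambda\Big)+O(S^{-2}).\tag{16}$$

The prefactor is the noiseless viscosity of [2]. As $\beta\to\pi/2$ it tends to $\min(1,\alpha^2)$, the expression given in [1]. The factor $1-1/\lambda$ contains the first thermal correction for every direction of the field.

The remaining case away from the threshold is $\beta=\pi/2$ with $\alpha<1$. Here $V=\alpha$ and $\kappa=0$, the integral (12) is elementary, and

$$\eta=1-(1-\alpha^2)\,\frac{\operatorname{artanh}\big(\sqrt3\,\alpha/\sqrt{2+\alpha^2}\big)}{\sqrt3\,\operatorname{artanh}\big(\alpha/\sqrt{2+\alpha^2}\big)}+O(S^{-1}).\tag{17}$$

This is the limit studied by Hinch and Leal [6]. It lies below $\alpha^2$ and behaves as $2\alpha^2/3$ for small $\alpha$.

The limits (16) and (17) do not agree as $\beta\to\pi/2$. Formula (14) joins them across the layer $h\cos\beta=O(1)$, in which $\kappa\simeq h|\cos\beta|\sqrt{1-\alpha^2}$, and its error there is still $O(S^{-1})$.

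## 4. Rheology away from the threshold

The difficulty in proving (15) lies at the point $\mathbf q=-\mathbf e_y$. As $V\to1$ the diffusivity $a^2$ vanishes there, while the function $y/a$ in (9) becomes singular. The density nevertheless stays regular, because the drift does not vanish at $\mathbf q$.

Below, integrals without limits are over the sphere, $\|u\|=\sup|u|+\sup|\nabla u|$, and $C$ denotes constants that may change from line to line. We shall use

$$a\ge\tfrac14|\mathbf r-\mathbf q|^2,\qquad\int\frac1a=\frac{4\pi}{V}\ln[\gamma(1+V)]\le C\ln2\gamma .\tag{18}$$

By the first inequality, the integral of $a^2$ over any cap of radius $\varrho\le1$ is at least $\varrho^6/C$.

### An estimate for the stationary equation

Consider (6) with arbitrary $V\in[0,1)$, $\mathbf b$ and $\mathbf c$, and put $K=\max(1,b)$ and $B=\max(1,b+c)$. *If $|Y(\mathbf q)|\ge\theta B$ with $\theta>0$, then every smooth $u$ with $\int u=0$ satisfies*

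$$\|u\|\le CK^4\|\mathcal Mu\|,\tag{19}$$

*where $C$ depends only on $\theta$.*

To prove this, write $g=\mathcal Mu$, $E=\sup|u|+\|g\|$ and $Q=|\nabla u|^2$. We have $\mathcal M=\mathcal A+c_0$ with

$$\mathcal A=a^2\Delta+D\cdot\nabla,\qquad D=2\nabla a^2-Y,\qquad c_0=\Delta a^2+2\,\mathbf b\cdot\mathbf r .$$

Both $\|c_0\|$ and the symmetric part of $\nabla D$ are bounded by $CK$. Bochner's formula reads

$$\tfrac12\mathcal AQ=a^2|\nabla^2u|^2+a^2Q+\nabla u\cdot\nabla(g-c_0u)-(\nabla a^2\cdot\nabla u)\Delta u-\nabla D(\nabla u,\nabla u),$$

where $\nabla^2u$ is the Hessian. Since $|\nabla a^2|\le2a$, the fourth term is at most $\tfrac12a^2|\nabla^2u|^2+4Q$ in modulus. Hence, with an absolute constant $C_1$,

$$\mathcal AQ\ge a^2|\nabla^2u|^2-C_1K(Q+E^2).$$

Let $\tau=-\mathbf r\cdot Y(\mathbf q)/|Y(\mathbf q)|$. The function $-Y\cdot\nabla\tau$ is at least $-B$ everywhere. It is at least $\theta B/2$ on a cap $U$ around $\mathbf q$ whose radius depends only on $\theta$. For $w=e^{k\tau}$ and any $k>0$,

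$$\mathcal Aw\ge kw\,(-Y\cdot\nabla\tau-Ca).\tag{20}$$

Choose $k=2(C_1+2)K/(\theta B)$. As $K\le B$, the quantities $k$, $w$ and $1/w$ are bounded in terms of $\theta$. Using $|2a^2\nabla w\cdot\nabla Q|\le wa^2(|\nabla^2u|^2+4k^2Q)$, we obtain

$$w^{-1}\mathcal A(wQ)\ge(-kY\cdot\nabla\tau-C_1K-Ca)\,Q-C_1KE^2 .$$

On $U$ the coefficient of $Q$ is at least $2K-Ca$. Outside $U$ it is at least $-CK$, and there $a$ is bounded below. It is therefore at least $K-CKa^2$ everywhere.

We also have $\mathcal A(u^2)\ge2a^2Q-CKE^2$. For $C_2$ large enough, $\Psi=wQ+C_2Ku^2$ thus satisfies $\mathcal A\Psi\ge KwQ-CK^2E^2$. At a maximum of $\Psi$ we have $\mathcal A\Psi\le0$, so $\Psi\le CKE^2$ and

$$\sup|\nabla u|\le CK^{1/2}E.\tag{21}$$

Now let $-\Delta\psi=u$ with $\int\psi=0$, so that $\|\psi\|\le C\sup|u|$. Integration by parts and the property stated after (2) give

$$\int u\,Y\cdot\nabla\psi=\int\Big[\nabla Y(\nabla\psi,\nabla\psi)-\tfrac12|\nabla\psi|^2\operatorname{div}Y\Big]=0 .$$

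This is the cancellation of [11]. It yields

$$\int a^2u^2=-\int\psi\,\mathcal Mu .\tag{22}$$

Put $m=\sup|u|$. If $m\ge\|g\|$, then (21) shows that $|u|\ge m/2$ on a cap of radius $K^{-1/2}/C$, and (22) gives $m^2K^{-3}\le Cm\|g\|$. In either case $E\le CK^3\|g\|$, and (19) follows from (21).

### Comparison with the averaged density

We return to the choice (10) and assume $\mu\ge S^{2/3}$. Then $\gamma\le S/\mu$ and $N\ge\mu^3/S^2\ge1$. Since $|Y(\mathbf q)|=N$, estimate (19) applies with $\theta=1/\sqrt2$ and $K=\max(1,\kappa)$. Set $v=f-f_0$ and $\delta=V/N$. By (9) and (13), the bound (15) will follow from

$$\Big|\int v\,\frac ya\Big|\le C\,\frac{\delta}{K}\ln2\gamma .\tag{23}$$

From (11) and $1\le A\le3/2$,

$$|\nabla^jf_0|\le C_jK^jf_0,\qquad f_0\le CKe^{-2\kappa(1-z)/3}.$$

The residual of $f_0$ is $\mathcal Mf_0=\Delta[(a^2-A)f_0]$, and

$$a^2-A=2Vy+\tfrac12V^2(y^2-x^2)=-\partial_\varphi\big(2Vx+\tfrac12V^2xy\big).$$

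If $|\nu|\ge\kappa$, define $f_1=-\nu^{-1}\Delta[(2Vx+\tfrac12V^2xy)f_0]$. Then $\nu\partial_\varphi f_1=\mathcal Mf_0$, and so

$$\mathcal M(f_0+f_1)=\Delta(a^2f_1)-\kappa\operatorname{div}(f_1\nabla z).$$

If $|\nu|<\kappa$, take $f_1=0$ and note that $V\le\sqrt2\,\delta\kappa$. In both cases $u=v-f_1$ has zero integral, and $g=\mathcal Mu$ satisfies

$$|f_1|+|\nabla f_1|+|g|+|\nabla g|\le C\delta K^5f_0 .$$

Estimate (19) now gives

$$\|u\|+\|v\|\le C\delta K^{10}.\tag{24}$$

Together with (18), this proves (23) for $\kappa\le1$.

### Strong alignment

For $\kappa\ge1$ we must remove the powers of $K$ in (24). We first show that $v$ is concentrated near $z=1$. Let $\mathcal L=a^2\Delta+Y\cdot\nabla$ be the adjoint of $\mathcal M$, and let $W=e^{\kappa(1-z)/8}$. Since $a^2\le4$,

$$\mathcal LW/W\le-\tfrac1{16}\kappa^2(1-z^2)+\tfrac14\kappa a^2z .$$

For $z\le0$ the right side is at most $-\kappa/64$, because either $1-z^2\ge1/4$, or else $a\ge1/2$ and $z\le-\sqrt3/2$. For $z>0$ it is at most $-\kappa$ unless $\kappa(1-z)<32$, in which case $W\le e^4$. Hence $\mathcal LW\le-\kappa W/64+C\kappa$.

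Kato's inequality gives $\mathcal M|u|\ge-|g|$ in the sense of distributions. Testing it against $W$, we find

$$\frac\kappa{64}\int|u|W\le C\kappa\int|u|+\int|g|W .$$

As $\int f_0W\le C$, it follows that

$$\int|v|W\le C\delta\kappa^{10}.\tag{25}$$

Let $L=C\delta\kappa^{10}$ bound both (24) and (25). If $|v|=m$ at a point with $z\le1/2$, then $|v|\ge m/2$ on a cap of radius $m/4L$. This cap lies in $z\le3/4$, so (25) gives $m^3\le CL^3e^{-\kappa/32}$. In particular,

$$\sup_{z\le1/2}|v|\le C\delta/\kappa .\tag{26}$$

Fix a smooth cutoff $\chi(z)$ equal to $1$ for $z\ge1/2$ and to $0$ for $z\le1/4$. By (18) and (26), the integral of $v(1-\chi)y/a$ obeys the bound (23).

For the remaining part we use the coordinate $\zeta=(x+iy)/(1+z)$, in which

$$Y\cdot\nabla\zeta=(-\kappa+i\nu)\zeta,\qquad a^2\Delta=\Pi\,\partial_\zeta\partial_{\bar\zeta},\qquad\Pi=(1+|\zeta|^2+2V\operatorname{Im}\zeta)^2 .$$

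Let $m_{jl}=\int v\chi\zeta^j\bar\zeta^l$ and $M_s=\max_{j+l\le s}|m_{jl}|$. Testing $\mathcal Mv=-\mathcal Mf_0$ against $\chi\zeta^j\bar\zeta^l$ gives

$$[\kappa(j+l)-i\nu(j-l)]\,m_{jl}=jl\int v\chi\Pi\,\zeta^{j-1}\bar\zeta^{l-1}+\int(a^2-A)f_0\,\Delta(\chi\zeta^j\bar\zeta^l)+O(\delta).\tag{27}$$

The last term collects the derivatives of $\chi$. It is bounded by means of (26), and $\nu$ does not enter it because $\partial_\varphi\chi=0$.

For $j+l\le s$, the first term on the right is at most $C_sM_{s+2}$, since $\Pi$ is a polynomial of degree four. The second vanishes for $j=l$ by integration over $\varphi$. For $j\ne l$ its integrand is $O(V|\zeta|^2f_0)$, so it is $O(V/\kappa)$.

The bracket on the left has modulus at least $N\ge\kappa$ if $j\ne l$, and at least $\kappa$ if $j=l\ge1$. Moreover $|m_{00}|\le C\delta/\kappa$, by (26) and $\int v=0$. Therefore

$$M_s\le C_s(\delta+M_{s+2})/\kappa .$$

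Starting from $M_{43}\le C\delta\kappa^{10}$ and applying this inequality eleven times, we get $M_{21}\le C\delta/\kappa$.

On the support of $\chi$ the function $y/a$ is smooth in $\zeta,\bar\zeta$, uniformly in $V$. Its Taylor polynomial of degree 21 contributes at most $CM_{21}$ to $\int v\chi\,y/a$. The remainder is bounded by $C|\zeta|^{22}\le C(1-z)^{11}\le C\kappa^{-11}W$, so by (25) it contributes at most $C\delta/\kappa$. This proves (23), and with it (15) for $\mu\ge S^{2/3}$.

## 5. Rheology at the threshold

Near the threshold the drift in (6) is no faster than the diffusion, and averaging is no longer justified. The relevant parameter is

$$\varepsilon=\frac{Z}{p^{4/3}}=\frac{h^2-p^2+2ihp\cos\beta}{p^{4/3}} .$$

*There is a continuous, strictly positive function $J$ on the complex plane such that, as $p\to\infty$ and uniformly for bounded $\varepsilon$,*

$$\eta=1-J(\varepsilon)\,p^{-2/3}\ln p+O(p^{-2/3}).\tag{28}$$

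*For $|\varepsilon|\ge2$,*

$$J(\varepsilon)=\frac{2|\varepsilon|}{9}\,\frac{\kappa_\varepsilon}{\sinh(\vartheta\kappa_\varepsilon)}+O(|\varepsilon|^{-1/2}),\qquad\kappa_\varepsilon=|\varepsilon|\operatorname{Re}\sqrt\varepsilon,\qquad\vartheta=\frac{\ln(2+\sqrt3)}{\sqrt3}.\tag{29}$$

In the proof of (28), constants may depend on the bound for $|\varepsilon|$. We use a different boost, fixed by $\gamma^3(1+V)=(S^2+2G)^{1/2}$. By (7),

$$Y(\mathbf q)=\mathbf b+\mathbf e_y\times\mathbf c=(1-V)(\mathbf h+\mathbf e_y\times\mathbf p)/\gamma$$

is then a unit vector, which we take as $\mathbf e_x$. With $\varepsilon'=Z/\gamma^4$, equation (8) gives

$$\mathbf b=\tfrac12(1+\operatorname{Re}\varepsilon',\,0,\,\operatorname{Im}\varepsilon'),\qquad\mathbf c=\tfrac12(\operatorname{Im}\varepsilon',\,0,\,1-\operatorname{Re}\varepsilon').\tag{30}$$

For bounded $\varepsilon$, each of $G/p^2$, $\gamma p^{-1/3}$ and $2(1-V)p^{2/3}$ equals $1+O(p^{-2/3})$, and $\varepsilon'=\varepsilon+O(p^{-2/3})$.

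Regard (6) and (30) as a problem with independent parameters $(V,\varepsilon')$. Applying (19) to $f-1/4\pi$ shows that $\|f\|\le C$ uniformly in $V$. Let $\tilde f$ belong to a second pair of parameters at distance $d$ from the first, and put $u=f-\tilde f$. Identity (22) becomes

$$\int a^2u^2=\int(\tilde a^2-a^2)\tilde fu-\int\tilde f\,(\tilde Y-Y)\cdot\nabla\psi\le Cd .$$

With $m=\sup|u|$, we have $|u|\ge m/2$ on a cap of radius $m/C$, whence $m^8\le Cd$. The densities therefore converge uniformly as $(V,\varepsilon')\to(1,\varepsilon)$. The limit $f_\varepsilon$ depends continuously on $\varepsilon$, and $\sup|f-f_\varepsilon|\le Cp^{-1/12}$.

Since $|f(\mathbf r)-f(\mathbf q)|\le C|\mathbf r-\mathbf q|$, equations (9) and (18) give

$$1-\langle R_y\rangle=(1-V)\,[\,8\pi f(\mathbf q)\ln\gamma+O(1)\,].$$

By (4), this is (28) with

$$J(\varepsilon)=\frac{4\pi}{3}f_\varepsilon(\mathbf q).\tag{31}$$

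In the coordinate $\varsigma=(x+iz)/(1+y)$, the limiting equation describes a planar diffusion with generator $4\partial_\varsigma\partial_{\bar\varsigma}$ and drift $(\varepsilon-\varsigma^2)/2$. Thus $J$ measures the $|\varsigma|^{-4}$ tail of its stationary density. Such tails, and lower bounds for them, are known from work on inertial particles and noise-induced stabilization [12,13]. We include a short proof that $J>0$.

Away from $\mathbf q$ the limiting equation is elliptic, so $f_\varepsilon>0$ there by the strong maximum principle. By (20), we can fix a small cap $U$ around $\mathbf q$ and then a large $k$ such that $w=e^{k\tau}$ satisfies $\mathcal Mw>0$ on $U$ for all $V$ near $1$. If $f/w$ had an interior minimum $m>0$ in $U$, then at that point $0\le\mathcal M(f-mw)=-m\mathcal Mw<0$, which is impossible. Hence $f(\mathbf q)\ge\min_{\partial U}f/w$. Letting $V\to1$ gives $J>0$.

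We now go back to the parameters (10) and write (14) as

$$\bar\eta=1+\frac{h^2-p^2+\mu^2}{2p^2}-\frac{\mu^2}{p^2}\,I .\tag{32}$$

To obtain (29), fix $\varepsilon$ with $|\varepsilon|\ge2$ and let $p\to\infty$. Then $\mu^2=|\varepsilon|p^{4/3}$ exceeds $S^{4/3}$, so section 4 applies and gives

$$|\eta-\bar\eta|\le C|\varepsilon|^{-1/2}p^{-2/3}\ln p$$

with an absolute constant. Moreover $V\to1$, $\kappa\to\kappa_\varepsilon$ and $\ln\gamma=\frac13\ln p+O(1)$. By (11) and (12),

$$I=2F(0)\ln\gamma+O(1),\qquad F(0)\to\frac{\kappa_\varepsilon}{3\sinh(\vartheta\kappa_\varepsilon)} .$$

Comparing the coefficients of $p^{-2/3}\ln p$ in (28) and (32) proves (29).

It remains to prove (15) for $\mu<S^{2/3}$. For large $S$ we then have $p^2\sim S^2/2$, $|\varepsilon|\le2$ and $\kappa\le N\le2$. Hence $F\le C$ and $I\le C\ln(2S/\mu)$. Equation (32) gives

$$|\bar\eta-1|\le C(\mu/S)^2\ln(2S/\mu)\le CS^{-2/3}\ln S,$$

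and (28) gives the same final bound for $|\eta-1|$. This completes the proof of (15). At $\mu=0$ we have $\bar\eta=1$ while $J(0)>0$, so the order $S^{-2/3}\ln S$ is attained.

## 6. Anomalous behavior in a constant field

Raising the field at fixed vorticity moves $\varepsilon$ to the right along an almost horizontal line. If the field is oblique, (29) shows that $J$ tends to zero at both ends of that line, whereas it is positive in between. The viscosity $\eta(h,p)$ must therefore have a dip.

The precise statement is as follows. *There are constants $R,c_1>0$ such that, for every $\beta\neq\pi/2$ sufficiently close to $\pi/2$, the values*

$$P=|\cos\beta|^{-3/2},\qquad P_\pm=(P^2\pm RP^{4/3})^{1/2}$$

*satisfy*

$$\eta(P_-,P)-\eta(P,P)\ge c_1P^{-2/3}\ln P,\qquad\eta(P,P_+)-\eta(P,P)\ge c_1P^{-2/3}\ln P .\tag{33}$$

By the first inequality a stronger field gives a lower viscosity. By the second, the suspension shear thickens.

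To see this, suppose $\cos\beta>0$; the other sign is treated in the same way. At $(h,p)=(P,P)$ we have $\varepsilon=2i$. At both $(P_-,P)$ and $(P,P_+)$ we have $\varepsilon\to-R+2i$ as $P\to\infty$. For large $R$ the corresponding $\kappa_\varepsilon$ behaves as $\sqrt R$, so (29) gives $J(-R+2i)\to0$. Since $J(2i)>0$, we can fix $R$ with $J(-R+2i)<J(2i)$. Then (33) follows from (28) and the continuity of $J$.

The threshold law also affects the flow curve in a perpendicular field. The rotational stress is proportional to $p\eta$. At fixed large $h$, equation (28) shows that its mean slope between $p=h$ and $p=(h^2+Rh^{4/3})^{1/2}$ is

$$-\frac2R\,[J(-R)-J(0)]\ln h+o(\ln h).$$

By (29), $J(-R)/R\to2/(9\vartheta)$ as $R\to\infty$. Therefore

$$\liminf_{h\to\infty}\ \frac1{\ln h}\,\sup_p\Big[-\frac{\partial(p\eta)}{\partial p}\Big]\ge\frac{4}{9\vartheta}\approx0.58 .\tag{34}$$

The negative differential viscosity thus grows at least logarithmically with the field. The noiseless expression $\min(1,\alpha^2)$ never gives a slope below $-1$.

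## 7. Discussion

Formula (14) replaces the separate weak-noise results for a rigid dipole by one quadrature, and (15) controls its relative error for every ratio and relative orientation of field and vorticity. It also applies to a field precessing about the vorticity axis at frequency $\omega_H$. In the co-rotating frame that problem is (3) with $\omega_0-\omega_H$ in place of $\omega_0$, so the mean axial torque and the absorbed power follow from the same expressions.

The width $p^{-2/3}$ of the threshold region is the usual one for a noisy saddle-node bifurcation [14], whose rounding has recently been considered for an optically locked spheroid [15]. The logarithm in (28) comes from rare large excursions of the dipole over the sphere, which contribute equally on every logarithmic scale of angle between $p^{-1/3}$ and $1$. A slight tilt of the field suppresses these excursions on both sides of the threshold, and this produces the dip (33).

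The results concern noninteracting spheres, and we have not evaluated the constants in the error bounds. The dip appears only when $\ln p$ dominates the remainder in (28), which may require Péclet numbers far beyond those of experiments. It shows that monotonicity is not a general property of the model, but we do not claim that it is observable. Whether the viscosity is monotonic for an exactly perpendicular field remains open.
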